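# The integro-differential closure of an arbitrary commutative differential ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raab and Regensburger constructed the free commutative integro-differential ring on a differential ring in which the constants and the derivatives are direct summands. We remove both hypotheses. For every commutative differential ring, of any weight, the free object is the reduced symmetric algebra of an explicit module of iterated integrals. We also prove their conjecture that the ring of evaluations of products of nested integrals is a polynomial ring on certain Lyndon-word generators over $\mathbb Q$. We show that this ring is already polynomial over $\mathbb Z$, on different explicit generators. Finally, we prove that the free commutative integro-differential ring on a set is a polynomial ring over $\mathbb Z$.

## 1. Introduction

All rings are commutative and unital. Fix a ring $k$ and a *weight* $\lambda\in k$. A *differential algebra* is a $k$-algebra with a $k$-linear operator $\partial$ such that $\partial1=0$ and
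$$\partial(ab)=(\partial a)b+a\,\partial b+\lambda\,\partial a\,\partial b.\tag{1}$$
Its *constants* are the elements of $\ker\partial$.

An *integro-differential algebra* is a differential algebra with an operator $\int$ that is linear over the constants and satisfies $\partial\int=\mathrm{id}$. Its *evaluation* $E=\mathrm{id}-\int\partial$ is a projection onto the constants. We call the algebra *multiplicative* if $E$ is a ring homomorphism. For $k=\mathbb Z$ and $\lambda=0$, integro-differential algebras are the commutative integro-differential rings of [RR1, RR2]. The weights $\pm1$ model differences and sums.

### Previous results

Let $R$ be a differential algebra with constants $C$. A free integro-differential algebra on $R$ exists by universal algebra, and the problem is to determine it. Call $R$ *split* if there are decompositions of $C$-modules
$$R=C\oplus J=\partial R\oplus V.\tag{2}$$
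This is equivalent to the existence of a quasi-integration in the sense of [RR2].

Guo, Regensburger and Rosenkranz [GRR] gave a normal form for the free *multiplicative* algebra, in any weight, under a splitting hypothesis. Without multiplicativity, the best result I know is the main theorem of Raab and Regensburger [RR2, Theorems 19 and 20]. For split $R$ and $\lambda=0$, they construct the free object as
$$R\otimes_C\mathcal C_1\otimes_C\mathcal C_2\otimes_C T_C(V)$$
with a deformed shuffle product. Here $T_C(V)$ is the tensor module and $\mathcal C_1=\operatorname{Sym}_C(J\otimes_C T_C(V))$. The ring $\mathcal C_2$ is given by generators and infinitely many quadratic relations. The ring of constants is $\mathcal C_1\otimes_C\mathcal C_2$.

This leaves three problems.

1. Many basic rings are not split. Examples are $\mathbb Z[x]$ and $\mathbb Q[a,e^{ax}]$ with $d/dx$. In both, $R$ is torsion-free over $C$ but $R/\partial R$ is not.
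2. For $\mathbb Q\subseteq C$ and $V$ free, [RR2, Corollary 36] gives generators of $\mathcal C_2$, and [RR2, Conjecture 37] asserts that they are algebraically independent. This was checked by computer up to total word length $6$ in every rank, and up to lengths $60$, $12$, $9$ in ranks $1$, $2$, $3$.
3. The differential polynomial ring $\mathbb Z\{X\}$ is not split for $X\neq\emptyset$, so the free integro-differential ring on a set is not covered. As [RR2, Remark 7] points out, the Gröbner–Shirshov construction of [GGZ] in the multiplicative case also requires $\mathbb Q\subseteq k$.

### New results

Let $R$ be any differential algebra. Put $\widetilde P=\bigoplus_{n\ge0}R^{\otimes(n+2)}$, with tensor products over $k$. Write a pure tensor as $a[f_1|\cdots|f_n]b$, or $a[w]b$, and omit outer factors equal to $1$. Let $R$ act on the first factor, and set
$$\partial(a[\,]b)=(\partial a)[\,]b,\qquad \partial(a[f|w]b)=(\partial a)[f|w]b+(a+\lambda\partial a)f\,[w]b.\tag{3}$$
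Let $I$ be the span of the integration-by-parts relations
$$(\cdots\otimes a\otimes\partial f\otimes b\otimes\cdots)-(\cdots\otimes af\otimes b\otimes\cdots)+(\cdots\otimes a\otimes f^*b\otimes\cdots).\tag{4}$$
Here $f^*=f$ if $b$ is the last tensor factor, and $f^*=f+\lambda\partial f$ otherwise. Define
$$P(R)=\widetilde P/I,\qquad F(R)=\operatorname{Sym}_R\big(P(R)\big)\big/\big([\,]-1\big).$$

**Theorem A.** *For every $k$, $\lambda$ and $R$, the differential algebra $F(R)$ has an integration, given by formula (10) below, that makes it the free integro-differential algebra on $R$. That is, every differential homomorphism from $R$ to an integro-differential algebra $S$ extends uniquely to an integro-differential homomorphism $F(R)\to S$. The map $R\to F(R)$ is injective and has a ring retraction.*

*If $R$ is split, then as $R$-algebras*
$$F(R)\cong R\otimes_C\operatorname{Sym}_C\Big(J\oplus\bigoplus_{n\ge1}V^{\otimes_C n}\otimes_CR\Big).$$

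So no hypothesis on $R$ is needed, and all defining relations of $F(R)$ are linear. The last formula is new even in the setting of [RR2]. It shows that the closure is a polynomial ring over $R$ whenever $C$ is a field, of any characteristic.

**Theorem B.** *Let $\lambda=0$, and let $R$ be split with $V$ free over $C$.*

1. *For every $C$, the ring $\mathcal C_2$ is a polynomial ring over $C$. Explicit generators, indexed by the nonempty non-Lyndon words in an ordered basis of $V$, are given in (14).*
2. *Conjecture 37 of [RR2] is true. If $V\ne0$, the generators proposed there generate $\mathcal C_2$ only when $\mathbb Q\subseteq C$.*

**Theorem C.** *Let $\lambda=0$. For every ring $k$ and every set $X$, the free integro-differential $k$-algebra on $X$ is a polynomial ring over $k\{X\}$. The free multiplicative one is a free $k\{X\}$-module.*

In particular, the free integro-differential ring on a set is torsion-free. So an identity with integer coefficients holds in all commutative integro-differential rings as soon as it holds in those containing $\mathbb Q$.

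**Sources of ideas.** The module $P(R)$ is a two-endpoint, weighted version of Chen's algebras of iterated integrals [Ch]. Its description as the free multiplicative algebra is close to the quotient construction in [GRR]. The averaging in Section 3 adapts Doi's total integrals [Do]. Section 5 uses the generic cocycle of Aljadeff and Kassel [AK] (see also [KM]) and Lazard's cocycle lemma [La]. For $V$ of rank one, $\mathcal C_2$ classifies symmetric multiplicative 2-cocycles on the additive formal group, and in that guise its polynomiality is known [AHS].

## 2. The algebra $P(R)$

A *differential $R$-module* is an $R$-module $M$ with a $k$-linear operator $\partial$ satisfying (1) for $a\in R$ and $b\in M$. Rule (1) also defines $\partial$ on tensor products over $R$ and on symmetric algebras.

Call $M$ *unipotent* if it is a union of differential submodules $0=M_{-1}\subseteq M_0\subseteq\cdots$, where each $M_n$ is generated by elements whose derivatives lie in $M_{n-1}$. Quotients of unipotent modules are unipotent. So are tensor products, filtered by the images of $\bigoplus_{i+j=n}M_i\otimes_RM'_j$.

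**Lemma 1.** *Let $h:M\to N$ be a homomorphism of differential $R$-modules, with $M$ unipotent. Suppose $eh=0$ for some additive map $e$ on $N$ that is injective on the constants of $N$. Then $h=0$.*

*Proof.* Suppose $h(M_{n-1})=0$. If $\partial m\in M_{n-1}$, then $h(m)$ is a constant killed by $e$, so it is zero. Hence $h(M_n)=0$. ∎

Let $H=\bigoplus_{n\ge0}R^{\otimes n}$ be the quasi-shuffle algebra [GK, Ho]. Its unit is $[\,]$, and the product of $u=[f|u_0]$ and $v=[g|v_0]$ is
$$u\cdot v=[f|\,u_0\cdot v]+[g|\,u\cdot v_0]+\lambda[fg|\,u_0\cdot v_0].\tag{5}$$
With deconcatenation as coproduct, $H$ is a commutative Hopf algebra. The axioms are multilinear identities over $\mathbb Z[\lambda]$, so they hold for all $k$ and $R$. Denote the antipode by $w\mapsto w^\vee$.

Give $\widetilde P=R\otimes H\otimes R$ the tensor product algebra structure. Then (3) satisfies (1). Indeed, (1) says that $x\mapsto x+z\,\partial x$ is multiplicative modulo $z^2-\lambda z$. On $\widetilde P$ this map is the product of its restrictions to the three tensor factors. Each restriction is multiplicative, the middle one by (5).

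Define
$$s(a)=a[\,],\qquad t(b)=[\,]b,\qquad \textstyle\int(a[w]b)=[a|w]b.$$
Let $\varepsilon:\widetilde P\to R$ be the algebra homomorphism that sends $a[\,]b$ to $ab$ and kills nonempty words. Then $\partial\int=\mathrm{id}$ and $\varepsilon\int=0$. Both $\partial$ and $\int$ are $t(R)$-linear. Unless stated otherwise, $R$ acts through $s$.

Put $\omega=\mathrm{id}-\int\partial-t\varepsilon$. Then $\partial\omega=0$ and $\varepsilon\omega=0$. The element $-\omega(f\otimes b\otimes\cdots)$ is the relation (4) in which $a=1$ is the first factor. Therefore $I=\bigcup_nI_n$, where
$$I_0=R\cdot\omega(\widetilde P),\qquad I_{n+1}=I_n+R\cdot\textstyle\int I_n.$$
So $I$ is a unipotent differential submodule. It is stable under $\int$ and $t(R)$, and it is killed by $\varepsilon$. The module $\widetilde P$ is also unipotent, filtered by word length.

The operators $\partial,\int,\varepsilon$ thus descend to $P=P(R)$, where $\mathrm{id}-\int\partial=t\varepsilon$.

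For an $R$-module $N$, let $P\boxtimes N$ be the tensor product over $R$ formed **through $t$**, so that $p\,t(a)\boxtimes n=p\boxtimes an$. We let $R$ (through $s$), $\partial$ and $\int$ act on its first factor only. With $\varepsilon_N(p\boxtimes n)=\varepsilon(p)n$, we have
$$x-\textstyle\int\partial x=1\boxtimes\varepsilon_N(x).\tag{6}$$
Hence the constants of $P\boxtimes N$ are the elements $1\boxtimes n$, and $\varepsilon_N$ maps them bijectively onto $N$. In particular, the constants of $P$ are $t(R)$, and $\varepsilon$ is injective on them.

**Proposition 2.** *The module $I$ is an ideal, and $s:R\to P$ makes $P$ the free multiplicative integro-differential algebra on $R$.*

*Proof.* Multiplication induces a map $I\otimes_R\widetilde P\to P$ that is killed by $\varepsilon$. It vanishes by Lemma 1, so $I$ is an ideal. Thus $P$ is an integro-differential algebra with multiplicative evaluation $t\varepsilon$.

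Let $S$ be multiplicative and let $\varphi:R\to S$ be a differential homomorphism. Since $t=Es$, the only possible extension is
$$\Phi(a[f_1|\cdots|f_n]b)=\varphi(a)\Big(\textstyle\int\varphi(f_1)\int\cdots\int\varphi(f_n)\Big)E\varphi(b).$$
On $\widetilde P$, this map is $R$-linear, commutes with $\partial$ and $\int$, and satisfies $E\Phi=E\varphi\varepsilon$. Lemma 1 with $e=E$ gives $\Phi(I)=0$. Applied to the map $p\otimes q\mapsto\Phi(pq)-\Phi(p)\Phi(q)$ on $P\otimes_RP$, the same lemma shows that $\Phi$ is multiplicative. ∎

We now use matrices. Given $f_1,\dots,f_n\in R$, define matrices indexed by $0,\dots,n$ by
$$A_{i-1,i}=f_i,\qquad Z_{ij}=[f_{i+1}|\cdots|f_j]\quad(i\le j),$$
with all other entries zero. Then $Z$ is unitriangular, $\partial Z=AZ$ and $\varepsilon Z=1$. The entries of all the matrices $Z\,t(b)$ generate $P$ as an $R$-module.

Maps are applied to matrices entrywise. For matrices $U,U'$, the notation $U\otimes U'$ means the matrix product $(U\otimes1)(1\otimes U')$, and likewise for $\boxtimes$.

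**Proposition 3.** *There are a differential $R$-algebra homomorphism $\Delta:P\to P\boxtimes P$ and a ring involution $\tau$ of $P$ such that*
$$\Delta(Z\,t(b))=Z\boxtimes Z\,t(b),\qquad \tau s=t,\qquad\tau t=s,\qquad\tau Z=Z^{-1}.$$

*Proof.* On $\widetilde P$, define ring homomorphisms
$$\widetilde\Delta(a[w]b)=\sum_{w=uv}a[u]\boxtimes[v]b\ \in P\boxtimes\widetilde P,\qquad \widetilde\tau(a[w]b)=b[w^\vee]a,$$
where the sum is over deconcatenations. They satisfy the stated formulas, $\widetilde\tau$ is an involution, and $\widetilde\Delta$ commutes with $\partial$, as one checks on $s(a)$, $t(b)$ and $Z$. We must show that both descend to $P$.

Project $\widetilde\Delta$ to $P\boxtimes P$. Its composite with $\varepsilon_P$ is the quotient map $\widetilde P\to P$, which kills $I$. By Lemma 1, the projected map kills $I$. This gives $\Delta$.

Next put $N=\widetilde P/\widetilde\tau^{-1}(I)$, and let $h:\widetilde P\to P\boxtimes N$ be induced by $\widetilde\Delta$. The map
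$$e:P\boxtimes N\to P,\qquad p\boxtimes q\mapsto p\,\widetilde\tau(q),$$
is well defined because $\widetilde\tau s=t$. It is injective on the constants $1\boxtimes N$ by the definition of $N$. The antipode identity gives $eh=s\varepsilon$, which kills $I$. So $h(I)=0$ by Lemma 1. Applying $\varepsilon_N$ shows that $I$ maps to zero in $N$, that is, $\widetilde\tau(I)\subseteq I$. ∎

**Lemma 4.** *Let $W,Y$ be matrices over a differential $R$-algebra with $\partial W=AW$ and $\partial Y=AY$. If $W$ is unitriangular, then $W^{-1}Y$ has constant entries.*

*Proof.* Write $Y=WB$. Then $\partial Y=AY+(1+\lambda A)W\,\partial B$, and $(1+\lambda A)W$ is invertible. ∎

## 3. The universal property

Write $F=F(R)$, and let $j:P\to F$ be the canonical map. It is $R$-linear, commutes with $\partial$ and sends $1$ to $1$. It is in general not multiplicative.

By the definition of $F$, any map with these three properties from $P$ to a differential $R$-algebra extends uniquely to a differential $R$-algebra homomorphism on $F$. Similarly, the unital $R$-linear map $\varepsilon$ extends to an $R$-algebra homomorphism $F\to R$. This is the retraction in Theorem A.

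Put $Y_b=j(Z\,t(b))$ for $b\in R$. Then $\partial Y_b=AY_b$, and the entries of all these matrices generate $F$ as an $R$-algebra.

### Step 1: the integration

The map $(1\boxtimes j)\Delta$ extends to a differential $R$-algebra homomorphism
$$\rho:F\to P\boxtimes F,\qquad\rho(Y_b)=Z\boxtimes Y_b.\tag{7}$$
Checking on generators gives $\varepsilon_F\rho=\mathrm{id}$.

We also need the ordinary tensor product $P\otimes_RF$ of differential $R$-algebras, formed through $s$, with $\partial$ acting on both factors by (1). Since $\tau t=s$, the rule $p\boxtimes f\mapsto\tau(p)\otimes f$ is a well-defined ring homomorphism. Its composite with $\rho$ is a ring homomorphism $\kappa:F\to P\otimes_RF$ with
$$\kappa(a)=t(a)\otimes1\quad(a\in R),\qquad\kappa(Y_b)=Z^{-1}\otimes Y_b.\tag{8}$$
By Lemma 4, all values of $\kappa$ are constants. Hence
$$G:P\boxtimes F\to P\otimes_RF,\qquad G(p\boxtimes f)=(p\otimes1)\,\kappa(f),$$
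is a well-defined differential $R$-algebra homomorphism. By (7) and (8), $G\rho(Y_b)=1\otimes Y_b$. Therefore
$$G\rho(f)=1\otimes f\qquad(f\in F).\tag{9}$$

Let $\mu:P\otimes_RF\to F$ be given by $\mu(p\otimes f)=j(p)f$. It is $F$-linear and commutes with $\partial$. Define
$$\textstyle\int_F=\mu\circ G\circ\int\circ\,\rho.\tag{10}$$
Then $\partial\int_F=\mu G\rho=\mathrm{id}$.

If $c\in F$ is constant, then $\rho(c)$ is constant, so it lies in $1\boxtimes F$. Multiplication by $\rho(c)$ therefore commutes with $\int$. By (9),
$$\textstyle\int_F(cf)=\mu\big((1\otimes c)\cdot G\int\rho f\big)=c\int_Ff.$$
So $F$ is an integro-differential algebra. By (6) and $\varepsilon_F\rho=\mathrm{id}$, its evaluation is
$$E_F=\mu\kappa.\tag{11}$$
Written out, with the product of the $u_i^\vee$ taken in $H$, this is
$$E_F\Big(a\prod_{i=1}^rj([w_i]b_i)\Big)=\sum_{w_i=u_iv_i}j\big([u_1^\vee\cdots u_r^\vee]a\big)\prod_{i=1}^rj([v_i]b_i).$$

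### Step 2: uniqueness of extensions

Put $Y=Y_1$, which is unitriangular. By (8),
$$\kappa(Y^{-1}b)=(1\otimes Y^{-1})(Z\,t(b)\otimes1).$$
So (11) gives $E_F(Y^{-1}b)=Y^{-1}Y_b$.

Let $W$ be the unitriangular matrix of nested integrals $W_{ij}=\int_Ff_{i+1}\cdots\int_Ff_j$. Then $\partial W=AW$, so $W=YB$ with $B$ constant and unitriangular by Lemma 4. Since $E_F$ is linear over constants,
$$W\,E_F(W^{-1}b)=Y\,E_F(Y^{-1}b)=Y_b.$$
Thus $R$ generates $F$ as an integro-differential algebra, and extensions are unique.

### Step 3: existence of extensions

Let $S$ be an integro-differential algebra with constants $K$, and let $\varphi:R\to S$ be a differential homomorphism.

Give $S\otimes_KS$ the operator $\partial\otimes1$. Its constants are $1\otimes S$, because $\mathrm{id}-(\int\partial)\otimes1=E\otimes1$. The map $E'(a\otimes b)=1\otimes ab$ is a ring retraction onto these constants. So $(\mathrm{id}-E')(\int\otimes1)$ makes $S\otimes_KS$ a *multiplicative* integro-differential algebra with evaluation $E'$.

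Proposition 2 gives an integro-differential homomorphism $\Phi:P\to S\otimes_KS$ with $\Phi s(a)=\varphi(a)\otimes1$. Now let $W$ be the matrix of nested integrals of the $\varphi(f_i)$ in $S$. Then
$$\Phi t(b)=1\otimes\varphi(b),\qquad\Phi Z=W\otimes W^{-1}.$$
The first formula follows from $t=Es$. For the second, Lemma 4 gives $\Phi Z=(W\otimes1)B$ with $B$ constant, and applying $E'$ gives $1=(1\otimes W)B$.

Let $\pi:S\otimes_KS\to S$ be $\pi(a\otimes b)=a\,E(b)$. The map $\pi\Phi$ is $R$-linear, unital and commutes with $\partial$. It therefore extends to a differential homomorphism $\eta:F\to S$ with
$$\eta|_R=\varphi,\qquad\eta j=\pi\Phi,\qquad\eta(Y_b)=WB_b,\quad\text{where }B_b=E\big(W^{-1}\varphi(b)\big).$$

Define a ring homomorphism $\Psi:P\otimes_RF\to S\otimes_KS$ by $\Psi(p\otimes f)=\Phi(p)(\eta f\otimes1)$. Then $\pi\Psi=\eta\mu$.

We claim that $\Psi\kappa(f)=1\otimes\eta f$ for all $f\in F$. Both sides are ring homomorphisms, and they agree on $R$. Since $B_b$ has entries in $K$,
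$$\Psi\kappa(Y_b)=(1\otimes W)(W^{-1}\otimes1)(WB_b\otimes1)=1\otimes WB_b.$$
This proves the claim. It follows that
$$\eta E_F=\eta\mu\kappa=\pi\Psi\kappa=E\eta.$$
In any integro-differential algebra, $\int f$ is the unique element with derivative $f$ and evaluation $0$. Hence $\eta$ commutes with integration. This proves the first part of Theorem A. ∎

**Example.** Take $k=\mathbb Z$, $\lambda=0$ and the non-split ring $R=\mathbb Z[x]$ with $\partial=d/dx$. In a multiplicative algebra over $R$ we have $x=Ex+\int1$, and the iterated integrals of $1$ multiply as divided powers. So $P$ is the divided power algebra over $\mathbb Z[t(x)]$ on $x-t(x)$. It has the $R$-basis $[1|\cdots|1]$. Hence
$$F(\mathbb Z[x])=\mathbb Z[x,y_1,y_2,\dots],\qquad\partial y_n=y_{n-1},\quad y_0=1.$$
Formula (11) gives, for instance, $Ex=x-y_1$, $Ey_1=0$ and $E(y_1^2)=2y_2-y_1^2$.

## 4. The split case

The following normal form corresponds to the one in [GRR]. We include a short proof.

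**Proposition 5.** *If $R$ is split as in (2), then the natural map*
$$\iota:N=R\otimes_CT_C(V)\otimes_CR\longrightarrow P$$
*is an isomorphism of $R$-bimodules.*

*Proof.* For $c\in C$, the element $s(c)$ is constant, so $s(c)=t(c)$ and $\int$ is linear over it. Hence $\iota$ is well defined. Define $\partial$, $t$ and $\varepsilon$ for $N$ by the same formulas as for $\widetilde P$.

Write $T=T_C(V)=C\oplus T^+$. Then $N=t(R)\oplus N'$, where
$$N'=(J\otimes_CT\otimes_CR)\oplus(C\otimes_CT^+\otimes_CR).$$
Define $\partial_0:N'\to N$ by $a[w]b\mapsto(\partial a)[w]b$ on the first summand and by $[v|w]b\mapsto v[w]b$ on the second. It is bijective by (2).

The difference $\partial-\partial_0$ lowers word length on the first summand and vanishes on the second. So $(\partial-\partial_0)\partial_0^{-1}$ is locally nilpotent, and $\partial:N'\to N$ is bijective. Thus every $x\in N$ has a unique antiderivative $\int x$ killed by $\varepsilon$, and $\mathrm{id}-\int\partial=t\varepsilon$ on $N$.

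The map $\iota$ commutes with $\partial$ and $\varepsilon$, hence with $\int$. It is therefore surjective. The $R$-linear map
$$\widetilde P\to N,\qquad a[f_1|\cdots|f_n]b\mapsto a\textstyle\int f_1\cdots\int f_n\,t(b),$$
commutes with $\partial,\int,t,\varepsilon$, so it kills $I$. It induces a left inverse of $\iota$, because $\int(v[w]b)=[v|w]b$ in $N$ for $v\in V$. ∎

Since $T\otimes_CR=C\cdot1\oplus J\oplus(T^+\otimes_CR)$, taking symmetric algebras gives the last assertion of Theorem A.

## 5. Proof of Theorem B

Let $\Sigma$ be a totally ordered basis of $V$. Write $*$ for the shuffle product of words over $\Sigma$.

Let $L$ be the ring generated by symbols $c(u,v)=c(v,u)$, for nonempty words $u,v$, subject to
$$\sum c(u'*v',w)\,c(u'',v'')=\sum c(u,v'*w')\,c(v'',w'')\tag{12}$$
for all nonempty $u,v,w$. The sums run over the deconcatenations $u=u'u''$, $v=v'v''$, $w=w'w''$ that appear in them. We extend $c$ bilinearly, and put $c(\emptyset,\emptyset)=1$ and $c(u,\emptyset)=c(\emptyset,u)=0$ for $u\ne\emptyset$.

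These are the defining relations of $\mathcal C_2$ in [RR2, §3.1], so $\mathcal C_2=C\otimes_{\mathbb Z}L$.

The ring $L$ is graded by *content*, the multiset of letters. Let $L_+$ be the ideal generated by the symbols, and put $Q=L_+/L_+^2$. The group $Q$ is generated by the classes $\langle u,v\rangle$ of the $c(u,v)$. They satisfy
$$\langle u,v\rangle=\langle v,u\rangle,\qquad\langle u*v,w\rangle=\langle u,v*w\rangle.$$
By induction on degree, homogeneous elements whose classes span $Q$ generate the ring $L$.

### Lyndon words and the generators

Every word is uniquely a lexicographically nonincreasing concatenation of Lyndon words. Write $w_\alpha$ for the word whose multiset of Lyndon factors is $\alpha=\sum\alpha_\ell\,\ell$.

Radford's theorem ([Ra]; [Re, Theorem 6.1]) states that the shuffle product $D_\alpha$ of these factors, divided by $\prod\alpha_\ell!$, equals $w_\alpha$ plus a nonnegative combination of lexicographically smaller words. It implies
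$$w_\alpha*w_\beta=\binom{\alpha+\beta}{\alpha}w_{\alpha+\beta}+\text{smaller words},\qquad\binom{\alpha+\beta}{\alpha}=\prod_\ell\binom{\alpha_\ell+\beta_\ell}{\alpha_\ell}.\tag{13}$$
Indeed, for a fixed pattern of positions, a shuffle strictly increases when one of its two words is replaced by a larger word of the same length. So $w_\alpha*w_\beta$ has the same leading term as $D_\alpha*D_\beta=\binom{\alpha+\beta}{\alpha}D_{\alpha+\beta}$.

The same monotonicity and (13) show that if $w_\alpha<w_\beta$ have equal length, then $w_{\alpha+\zeta}<w_{\beta+\zeta}$ for every $\zeta$.

For $m\ge2$, put $d_m=\gcd_{0<i<m}\binom mi$, and choose integers $n_{m,i}$ with $\sum_in_{m,i}\binom mi=d_m$. Let $w=\ell_1^{m_1}\cdots\ell_r^{m_r}$ be a nonempty non-Lyndon word, with Lyndon factors $\ell_1>\dots>\ell_r$. Define
$$g_w=\begin{cases}c(\ell_1^{m_1},\ \ell_2^{m_2}\cdots\ell_r^{m_r})&\text{if }r\ge2,\\[3pt]\sum_{0<i<m}n_{m,i}\,c(\ell^i,\ell^{m-i})&\text{if }r=1\text{ and }w=\ell^m\text{ with }\ell=\ell_1.\end{cases}\tag{14}$$
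We prove that $L$ is the polynomial ring over $\mathbb Z$ on the $g_w$. Part 1 of Theorem B then follows by base change.

### The $g_w$ generate $L$

Call $w_{\alpha+\beta}$ the *type* of $\langle w_\alpha,w_\beta\rangle$. Fix a nonempty non-Lyndon word $w_\gamma$. Work in $Q$ modulo the symbols of the same content and smaller type. For $\alpha+\beta=\gamma$, let $e(\alpha,\beta)$ be the class of $\langle w_\alpha,w_\beta\rangle$.

By (13) and the monotonicity above,
$$\binom{\alpha+\beta}{\alpha}e(\alpha+\beta,\zeta)=\binom{\beta+\zeta}{\beta}e(\alpha,\beta+\zeta)\tag{15}$$
for all nonzero $\alpha,\beta,\zeta$ with sum $\gamma$. There are finitely many words of each content. By induction on the type, it suffices to show that every $e(\alpha,\beta)$ is an integer multiple of the class of $g_{w_\gamma}$.

*Case 1: $\gamma$ has at least two distinct factors.* Write $\gamma=m\ell+\gamma'$, where $\ell$ is the largest factor and does not occur in $\gamma'$. By symmetry we may assume that $\alpha=a\ell+\alpha'$, with $a\ge1$ and $\ell$ not in $\alpha'$.

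If $\alpha'\ne0$, then (15) for the triple $(a\ell,\alpha',\beta)$ shows that $e(\alpha,\beta)$ is a multiple of $e(a\ell,\gamma-a\ell)$. If $a<m$, then (15) for the triple $(\gamma',(m-a)\ell,a\ell)$ gives
$$e(a\ell,\gamma-a\ell)=\binom ma\,e(m\ell,\gamma').$$
Finally, $e(m\ell,\gamma')$ is the class of $g_{w_\gamma}$.

*Case 2: $\gamma=m\ell$.* Put $e_i=e(i\ell,(m-i)\ell)$ and $f(x,y)=\sum_{0<i<m}e_ix^iy^{m-i}$. Symmetry and (15) say that
$$f(x,y)=f(y,x),\qquad f(x+y,z)+f(x,y)=f(x,y+z)+f(y,z).$$
Lazard's lemma [La, Lemme 3] states that such a homogeneous polynomial of degree $m\ge2$, with coefficients in any abelian group, equals
$$q\cdot\frac{(x+y)^m-x^m-y^m}{d_m}$$
for some element $q$ of the group. (The version for a group $M$ follows from the version for rings by using the square-zero extension $\mathbb Z\oplus M$.) Thus every $e_i$ is a multiple of $q$, and $q=\sum_in_{m,i}e_i$ is the class of $g_{w_\gamma}$.

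### The $g_w$ are algebraically independent

Take an indeterminate $y(w)$ for each nonempty word $w$. Put $y(\emptyset)=1$ and extend $y$ linearly. Define integer polynomials $\sigma(u,v)$ recursively by
$$y(u)\,y(v)=\sum y(u'*v')\,\sigma(u'',v'').\tag{16}$$
Then $\sigma$ is symmetric and takes the same values as $c$ when an argument is empty.

Let $\Lambda_1(u,v,w)$ and $\Lambda_2(u,v,w)$ be the two sides of (12) with $\sigma$ in place of $c$, for arbitrary words. Deconcatenation is multiplicative for $*$. Applying (16) twice, in either order, therefore gives
$$y(u)\,y(v)\,y(w)=\sum y(u'*v'*w')\,\Lambda_i(u'',v'',w'')\qquad(i=1,2).$$
Induction on total length gives $\Lambda_1=\Lambda_2$. So $c\mapsto\sigma$ defines a ring homomorphism $\chi:L\to\mathbb Z[y(w):w\neq\emptyset]$.

By (16), for nonempty $u,v$ the polynomial $\sigma(u,v)$ has no constant term and has linear part $-y(u*v)$. By (13), the linear part of $\chi(g_w)$ is a nonzero multiple of $y(w)$ plus a combination of smaller words. These linear parts are linearly independent over $\mathbb Q$.

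Polynomials without constant term whose linear parts are independent are algebraically independent, as one sees from the lowest homogeneous part of a relation. This proves part 1.

### The conjecture

Let $\preceq$ order words first by length and then lexicographically. Let $\mathfrak S$ be the set of pairs $(\ell,v)$ such that

- $\ell$ is a Lyndon word and $\ell\preceq v$, and
- $v$ is not the largest shuffle of two nonempty words $v_1,v_2$ with $v_1\prec\ell$.

Conjecture 37 of [RR2] asserts that the $c(\ell,v)$ with $(\ell,v)\in\mathfrak S$ freely generate $\mathcal C_2$ when $\mathbb Q\subseteq C$.

By (13), the largest shuffle of $w_\alpha$ and $w_\beta$ is $w_{\alpha+\beta}$. It follows that, for $\ell$ Lyndon and $v$ nonempty, $(\ell,v)\in\mathfrak S$ exactly when every Lyndon factor of $v$ is $\succeq\ell$. This is clear if $v$ is Lyndon. Otherwise, any factor $\prec\ell$ can serve as $v_1$. Conversely, if all factors are $\succeq\ell$, then so is every nonempty concatenation of them.

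So $(\ell,w_\beta)\mapsto w_{\ell+\beta}$ is a content-preserving bijection from $\mathfrak S$ to the nonempty non-Lyndon words. Its inverse removes one copy of the $\preceq$-smallest factor.

By (13), the linear part of $\chi(c(\ell,w_\beta))$ is $-(\beta_\ell+1)\,y(w_{\ell+\beta})$ plus smaller words. Hence these elements of $L$ are algebraically independent over $\mathbb Q$, and their classes in $\mathbb Q\otimes Q$ are linearly independent. In each content there are as many of them as there are $g_w$. Their classes therefore form a basis of $\mathbb Q\otimes Q$, so they freely generate $\mathbb Q\otimes L$. The conjecture follows by base change.

Finally, suppose that a prime $p$ is not invertible in $C$. Take a letter $a$ and put $n=p^2$, so that $d_n=p$. The component of $Q$ of content $a^n$ is freely generated by the class of $g_{a^n}$. The only proposed generator of this content is $c(a,a^{n-1})$. Comparing linear parts under $\chi$ shows that its class is $p$ times that of $g_{a^n}$. So the proposed elements do not span $C\otimes Q$, and they do not generate $\mathcal C_2$. ∎

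## 6. Proof of Theorem C

By Theorem A and Proposition 2, the two free algebras in Theorem C are $F(k\{X\})$ and $P(k\{X\})$. The relations (4) are multilinear, so both constructions commute with change of the base ring $k$. It therefore suffices to prove the following.

**Proposition 6.** *Let $k=\mathbb Z$, $\lambda=0$ and $R=\mathbb Z\{X\}=\mathbb Z[x^{(i)}:x\in X,\ i\ge0]$. Then $P=P(R)$ is a free $R$-module with a basis containing $1$.*

Grade $R$ by giving every $x^{(i)}$ degree one, and let $R_+$ be the ideal of positive degree. Then $P$ is graded by total degree, and $\partial,\int,\varepsilon,\tau$ preserve the grading. Put
$$\overline P=P\boxtimes(R/R_+)=P/t(R_+)P.$$
By (6), the constants of $\overline P$ form a copy of $\mathbb Z$.

### Step 1: $\overline P$ is torsion-free

We first extend the partial derivatives $\partial/\partial x^{(i)}$ from $R$ to $P$.

Let $M=P((z^{-1}))$, with $\partial$ acting on coefficients. The operator $\partial+z$ on $M$ is bijective, with inverse $\sum_{r\ge0}(-\partial)^rz^{-r-1}$. Give the square-zero extension $P\oplus M$ the operators
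$$\partial\oplus(\partial+z)\qquad\text{and}\qquad\textstyle\int\oplus\,(\partial+z)^{-1}.$$
It becomes a multiplicative integro-differential ring with evaluation $(p,m)\mapsto(Ep,0)$.

Fix $x\in X$. Consider the differential homomorphism $R\to P\oplus M$ that sends $x$ to $(x,1)$ and every other $y\in X$ to $(y,0)$. It sends $x^{(i)}$ to $(x^{(i)},z^i)$. By Proposition 2 it extends to $P$, and by uniqueness the first component of the extension is the identity. Write the extension as
$$p\mapsto\Big(p,\ \sum_iD_{x,i}(p)\,z^i\Big).$$

For $i\ge0$, the map $D_{x,i}$ is a derivation of $P$. It restricts to $\partial/\partial x^{(i)}$ on $s(R)$, vanishes on $t(R)$, and satisfies
$$D_{x,i}\textstyle\int p=\displaystyle\sum_{r\ge0}(-\partial)^rD_{x,i+r+1}\,p.$$
Let $P_{\le n}$ be the span of the elements $a[w]b$ with $w$ of length at most $n$. Since $[f|w]=\int(f[w])$, induction on word length gives the following for the $D_{x,i}$ with $i\ge0$.

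- They preserve $P_{\le n}$, and they map words $[w]$ of length $n+1$ into $P_{\le n}$.
- They lower the degree by one.
- Each element of $P$ is killed by all but finitely many of them.

We can therefore define a derivation
$$\theta=\partial-\sum_{x\in X,\ i\ge0}x^{(i+1)}D_{x,i}.$$
It kills $s(R)$ and $t(R)$, and it maps words of length $n+1$ into $P_{\le n}$. Hence $\theta P_{\le0}=0$ and $\theta P_{\le n+1}\subseteq P_{\le n}$, so $\theta$ is locally nilpotent. All these derivations descend to $\overline P$.

Suppose that $\overline P$ has nonzero torsion. The torsion subgroup is graded. Let $U$ be its nonzero component of least degree. Each $D_{x,i}$ maps $U$ to torsion of lower degree, so it kills $U$. Thus $\partial=\theta$ on $U$.

Also $\partial U\subseteq U$. So $\partial$ is locally nilpotent on $U$, and $U$ contains a nonzero constant. This is impossible, because the constants form a copy of $\mathbb Z$.

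### Step 2: $\overline P$ is a free abelian group

Fix a degree $d$. Let $R'=\mathbb Z\{x_c:x\in X,\ 1\le c\le d\}$, graded by $\mathbb N^d$ according to the colour $c$. Let $R''$ be the quotient of $R'$ by all monomials that have degree at least two in some colour. Define $\overline P(R')$ and $\overline P(R'')$ in the same way as $\overline P$. By the presentation (4), they have the same component of multidegree $(1,\dots,1)$. Call it $\Pi$.

The substitution $x\mapsto x_1+\dots+x_d$, followed by projection to $\Pi$, maps the degree $d$ component $\overline P_d$ to $\Pi$. Composing with the substitution $x_c\mapsto x$ gives multiplication by $d!$, as one checks on tensors of monomials. By Step 1, $\overline P_d$ therefore embeds in $\Pi\subseteq\overline P(R'')$.

As a group with the operator $\partial$, the ring $R''$ is a direct sum of $\mathbb Z\cdot1$ and copies of $\mathbb Z[\xi_1,\dots,\xi_r]$ with $r\ge1$. There is one copy for each set of $r$ differential indeterminates of distinct colours, and the exponent of $\xi_i$ records the number of derivatives on the $i$-th one.

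On such a copy, $\partial$ is multiplication by $\xi_1+\dots+\xi_r$. This map is injective, and its image has the complement $\mathbb Z[\xi_2,\dots,\xi_r]$. So $R''$ is split, with $C=\mathbb Z$ and $V$ free. By Proposition 5,
$$\overline P(R'')\cong R''\otimes T_{\mathbb Z}(V)$$
is a free abelian group. Its subgroup $\overline P_d$ is therefore free.

### Step 3: $P$ is free over $R$

The involution $\tau$ identifies $P/s(R_+)P$ with $\overline P$, so each of its homogeneous components is free abelian. The map $\varepsilon$ splits off $\mathbb Z\cdot1$. Choose a homogeneous basis of $P/s(R_+)P$ containing $1$, and lift it to homogeneous elements of $P$, lifting $1$ to $1$.

This gives a graded map $\psi:N\to P$ from a free $R$-module, and $\psi$ is an isomorphism modulo $R_+$. By the graded Nakayama lemma, $\psi$ is surjective.

The ring $\mathbb Q\{X\}$ has constants $\mathbb Q$, so it is split. By Proposition 5, $\mathbb Q\otimes P$ is free over it. Hence $\mathbb Q\otimes\psi$ has a section, and its kernel vanishes modulo $R_+$. That kernel is nonnegatively graded, so it is zero by Nakayama's lemma again.

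Since $N$ is torsion-free, $\psi$ is injective. This proves Proposition 6 and Theorem C. ∎

Unlike the proof of Theorem B, this argument does not single out explicit polynomial generators.
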